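\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Fr}{Fr}

\numberwithin{equation}{section}
\newtheorem*{ithm}{Theorem}
\newtheorem*{conj}{Conjecture $\mathbf{B}'$}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{Norms of Stark units and ideal class groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
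\keywords{Stark conjectures, Gras conjecture, ideal class groups.}
\subjclass[2020]{11R27, 11R29, 11R42}

\begin{abstract}
We give a short proof of B\"uy\"ukboduk's Gras-type formula, which expresses the order of the $\chi$-part of the class group of a totally real field as the index of a Stark element of Rubin. Rubin's conjecture is assumed, as in the original, but Leopoldt's conjecture is not. Kolyvagin systems are replaced by Cramer's rule and the norm relation in cyclic extensions ramified at one prime.
\end{abstract}

\maketitle

\section*{Introduction}

K.~B\"uy\"ukboduk proves in~\cite{kb} that the Stark elements predicted by K.~Rubin~\cite{ru96} compute the orders of isotypic components of class groups of totally real fields. He shrinks the local condition at $p$ until the Selmer core rank is one, builds Kolyvagin systems for the new Selmer structure, applies the theory of~\cite{mr02}, and uses Leopoldt's conjecture to return to the class group.

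Burns, Sakamoto and Sano~\cite{bss2,bss3} later obtained finer results without Leopoldt's conjecture, under some local hypotheses, from a general theory of higher rank Kolyvagin systems. Both proofs rest on Kolyvagin's derivative classes and on an induction over products of auxiliary primes. Here we give a direct proof which needs neither. Its arithmetic inputs are class field theory, the theorems of Dirichlet and Chebotarev, and the class number formula.

We begin with notation. Let $k$ be a totally real field of degree $r$, let $p$ be an odd prime, and let $\chi:G_k\to\ZZ_p^\times$ be a non-trivial, totally even character of finite order. It cuts out a totally real field $L$, and the order of $\Delta=\Gal(L/k)$ divides $p-1$. For a $\Delta$-module $Y$ we put $Y^\chi=e_\chi(Y\otimes\ZZ_p)$, where $e_\chi$ is the idempotent of $\chi$. Let $A_L$ be the class group of $L$. Let $S$ consist of the infinite places of $k$ and a non-empty finite set of primes, which includes those ramified in $L$ and none that splits completely in $L$. Let $T$ be a finite set of primes, disjoint from $S$, at least one of which does not divide $2$.

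As in~\cite{kb}, \emph{we assume Conjecture $\mathrm{B}'$ of}~\cite{ru96}. It is recalled in \S\ref{subsec:stark}, and it provides a Stark element $\varepsilon_L^\chi\in\wedge^r(O_L^\times)^\chi$ attached to $S$ and $T$.

\begin{ithm}[\textbf{A}]
$|A_L^\chi|$ divides $[\wedge^r(O_L^\times)^\chi:\ZZ_p\varepsilon_L^\chi]$.
\end{ithm}

Each of the three sections supplies one step of the proof. Write $A_L^\chi$ as a sum of cyclic groups of orders $d_1\mid\dots\mid d_m$. In Section~\ref{sec:units} we take a cyclic extension $F/k$ of degree $p^n$, ramified at a single prime $\qq$ with $\chi(\qq)\neq1$. The Stark element of $LF$ gives a solution $u$ of a linear system $Mu=0$ over $\ZZ_p[[X]]/((1+X)^{p^n}-1)$, and the last coordinate of $u$ at $X=0$ measures the index above. In Section~\ref{sec:prime} we choose $\qq$ so that
\[
M\equiv\begin{pmatrix}
d_1&*X&&\\
&\ddots&\ddots&\\
&&d_m&*X
\end{pmatrix}\pmod{(pX,X^2)},
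\]
where each $*$ is a unit. In Section~\ref{sec:applications} we observe that the maximal minors of such a matrix are coprime in $\ZZ_p[[X]]$. In the limit over $n$, the vector $u$ is therefore a multiple of the vector of minors, whose last coordinate at $X=0$ is $\pm d_1\cdots d_m$.

The class number formula then gives equality, when $T$ is chosen so that its Euler factors are $p$-adic units. The choice suggested in~\cite{kb}, the set of primes above $p$, has this property.

\begin{ithm}[\textbf{B}]
If $1-\chi(\mathfrak t)^{-1}\mathbf{N}\mathfrak t\in\ZZ_p^\times$ for all $\mathfrak t\in T$, then
\[
|A_L^\chi|=[\wedge^r(O_L^\times)^\chi:\ZZ_p\varepsilon_L^\chi].
\]
\end{ithm}

These are Theorems A and B of~\cite{kb}, without Leopoldt's conjecture and without the assumption that $\chi$ is unramified above $p$.

Let us say which cases of Conjecture $\mathrm B'$ are used. If $L\not\subset k(\mu_p)$ we need it, as does~\cite{kb}, only for order of vanishing $r$. This condition holds, for instance, when $L/\QQ$ is unramified at $p$. It is also implicit in the proof in~\cite{kb}, which invokes condition (ii)$'$(b) of~\cite[\S9.1]{r00}, and so requires an element of $G_k$ that fixes $\mu_{p^\infty}$ but not $L$. The \emph{statements} in~\cite{kb} do allow $L\subset k(\mu_p)$: take $p=5$, $k=\QQ(\sqrt{10})$ and $L=k(\sqrt5)$. We cover this case in \S\ref{subsec:exceptional} by a short argument of Rubin, which uses the conjecture for $L/k$ with a higher order of vanishing. In that case we do not claim a proof from order $r$ alone.

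The method has two close antecedents. Gras~\cite{gras} proposed, for $k=\QQ$, to replace Euler systems by one cyclic extension ramified at an inert prime. He showed that the index formula follows if the class group capitulates there, and conjectured that such primes exist (compare Remark~\ref{rem:gras}). Very recently Xu~\cite{xu} bounded Iwasawa cohomology by Euler systems of any rank, following the same outline as above: contract to the kernel of an $m\times(m+1)$ matrix, control its linear term by prescribing a Frobenius element with commutators, and use maximal minors. He attributes the commutator technique to~\cite{openai,fw}, which we know only through his account. Xu works over the localization of the cyclotomic Iwasawa algebra at $(p)$, and uses Rubin's Euler system theorem at the other height one primes. Our contribution is to carry out the argument over $\ZZ_p$, for the class group of $L$ itself, and in elementary form. Hilbert's Theorem~90 takes the place of perfect complexes, and a compactness argument in the style of Taylor and Wiles~\cite{tw} reduces the estimate on minors to a few lines.

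\section{Stark units in cyclic extensions}
\label{sec:units}

Unit groups are written additively. We fix an embedding $\QQ_p\hookrightarrow\CC$. Above each place $v$ of $k$ we choose a place of $\overline k$, with decomposition group $G_v$. It induces on each finite extension of $k$ a normalized absolute value $|\cdot|_v$ and, for finite $v$, a normalized valuation $\ord_v$. At the auxiliary primes below, this place is chosen together with the prime. For linear forms $\phi_i$ we put $(\phi_1\wedge\dots\wedge\phi_t)(z_1\wedge\dots\wedge z_t)=\det(\phi_i(z_j))$.

\subsection{Rubin's conjecture}
\label{subsec:stark}
Let $K/k$ be a finite, totally real abelian extension with group $\Gamma$. Let $S'$ be a finite set of places, disjoint from $T$, containing the infinite and the ramified places. Suppose that $v_1,\dots,v_{r'}\in S'$ split completely in $K$ and that $|S'|>r'$. Write $O_{K,S',T}^\times$ for the group of $S'$-units congruent to $1$ modulo the primes above $T$, and set
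\begin{gather*}
L_{S',T}(s,\xi)=\prod_{v\notin S'}(1-\xi(v)\mathbf Nv^{-s})^{-1}\prod_{\mathfrak t\in T}(1-\xi(\mathfrak t)\mathbf N\mathfrak t^{1-s}),\\
\theta=\sum_{\xi\in\widehat\Gamma}\lim_{s\to0}s^{-r'}L_{S',T}(s,\xi^{-1})\,e_\xi,
\qquad
\ell_v(z)=-\sum_{g\in\Gamma}\log|gz|_v\,g^{-1}.
\end{gather*}
The \emph{Stark element of order $r'$} is the unique $\varepsilon\in\RR\otimes\wedge^{r'}_{\ZZ[\Gamma]}O_{K,S',T}^\times$ such that
\begin{equation}
\label{eq:def}
(\ell_{v_1}\wedge\dots\wedge\ell_{v_{r'}})(\varepsilon)=\theta
\end{equation}
and $e_\xi\varepsilon=0$ whenever $e_\xi\theta=0$. Except in \S\ref{subsec:exceptional}, the $v_i$ will be the $r$ infinite places.

\begin{conj}[\cite{ru96}]
The element $\varepsilon$ lies in $\QQ\otimes\wedge^{r'}O_{K,S',T}^\times$, and $(\phi_1\wedge\dots\wedge\phi_{r'})(\varepsilon)\in\ZZ[\Gamma]$ for all $\phi_i\in\Hom_\Gamma(O_{K,S',T}^\times,\ZZ[\Gamma])$.
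\end{conj}

Suppose that $K\supset L$ and $\Gamma=G\times\Delta$ with $G$ a $p$-group, and identify $\ZZ[\Gamma]^\chi$ with $\ZZ_p[G]$. If a prime of $k$ does not split completely in $L$, the primes of $K$ above it are fixed by some $\delta\in\Delta$ with $\chi(\delta)-1\in\ZZ_p^\times$. They therefore generate a module with zero $\chi$-part. Hence $(O_{K,S',T}^\times)^\chi\subset(O_{K,\Sigma'}^\times)^\chi$, where $\Sigma'$ is the set of finite primes of $S'$ that split completely in $L$. For $\varepsilon^\chi=e_\chi\varepsilon\in\QQ_p\otimes\wedge^{r'}(O_{K,\Sigma'}^\times)^\chi$, the conjecture gives
\begin{equation}
\label{eq:int}
(\phi_1\wedge\dots\wedge\phi_{r'})(\varepsilon^\chi)\in\ZZ_p[G]
\quad\text{for all }\phi_i\in\Hom_{\ZZ_p[G]}\bigl((O_{K,\Sigma'}^\times)^\chi,\ZZ_p[G]\bigr).
\end{equation}

\subsection{A presentation of $A_L^\chi$}
Write $A_L^\chi=\bigoplus_{i=1}^m\ZZ/d_i\ZZ$ with $p\mid d_1\mid\dots\mid d_m$. By Chebotarev's theorem there are distinct primes $\lambda_1,\dots,\lambda_m\notin S\cup T$ of $k$, split completely in $L$, such that the chosen prime of $L$ above $\lambda_i$ represents the element $1$ of the $i$-th summand. Put $\Sigma=\{\lambda_1,\dots,\lambda_m\}$ and $U=(O_{L,\Sigma}^\times)^\chi$. Taking divisors gives an exact sequence
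\[
0\lra(O_L^\times)^\chi\lra U\xrightarrow{\ (\ord_{\lambda_i})_i\ }\bigoplus_{i=1}^m d_i\ZZ_p\lra0 .
\]
Since $\chi$ is even and non-trivial, $(O_L^\times)^\chi$ is free of rank $r$ by Dirichlet's theorem. So $U$ has a basis $x_1,\dots,x_{m+r}$ such that $x_{m+1},\dots,x_{m+r}$ is a basis of $(O_L^\times)^\chi$ and
\begin{equation}
\label{eq:basis}
\ord_{\lambda_i}(x_j)=d_i\delta_{ij}.
\end{equation}

Let $\varepsilon_L$ be the Stark element of order $r$ for $(L,S)$, and write
\[
\varepsilon_L^\chi=b\cdot x_{m+1}\wedge\dots\wedge x_{m+r}.
\]
Then $b\in\ZZ_p$ by~\eqref{eq:int}, and $b\neq0$ because $L_{S,T}(s,\chi^{-1})$ vanishes to order exactly $r$ at $s=0$. Theorem~(\textbf A) asserts that $d_1\cdots d_m$ divides $b$. In proving it we may assume $m\geq1$.

\subsection{The linear system of an auxiliary extension}

\begin{define}
An \emph{auxiliary extension of level $n\geq1$} is a cyclic extension $F/k$ of degree $p^n$ which is totally ramified at one prime $\qq\notin S\cup T$ with $\chi(\qq)\neq1$, is unramified elsewhere, and in which the primes of $\Sigma$ split completely.
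\end{define}

Fix such an $F$. The field $K=LF$ is totally real, and $\Gal(K/k)=G\times\Delta$ with $G=\langle\sigma\rangle\cong\Gal(F/k)$. Put
\[
\Lambda=\ZZ_p[[X]],\qquad\omega_n=(1+X)^{p^n}-1,\qquad R=\ZZ_p[G]=\Lambda/\omega_n\Lambda,
\]
where $\sigma=1+X$. Let $N=\sum_{g\in G}g$ and $P=(O_{K,\Sigma}^\times)^\chi$, so that $P^G=U$.

\begin{lemma}
\label{lem:free}
The $R$-module $P$ has a basis $y_1,\dots,y_{m+r}$ with $Ny_j=x_j$.
\end{lemma}

\begin{proof}
Let $I_K$ and $I_L$ be the groups of fractional ideals of $O_{K,\Sigma}$ and $O_{L,\Sigma}$. By Hilbert's Theorem~90, $H^1(G,O_{K,\Sigma}^\times)$ embeds in the cokernel of $L^\times\to I_K^G$. This cokernel is an extension of $I_K^G/I_L$ by $\Pic(O_{L,\Sigma})$. Both have zero $\chi$-part: the first is generated by the primes above $\qq$, and for the second this is the choice of $\Sigma$. Thus $H^1(G,P)=0$, and so $(P/pP)^G=U/pU$.

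The kernel of $\sigma-1$ on $P/pP$ therefore has dimension $m+r$, and so does its cokernel. By Nakayama's lemma $P$ is a quotient of $R^{m+r}$. The infinite places and the primes of $\Sigma$ split completely in $K$, so $P$ has $\ZZ_p$-rank $(m+r)p^n$ by Dirichlet's theorem. Hence $P\cong R^{m+r}$. It follows that $N$ induces an isomorphism $P/XP\to P^G=U$, and any preimages $y_j$ of the $x_j$ form a basis.
\end{proof}

For $1\leq i\leq m$, the map $\nu_i(y)=\sum_{g\in G}\ord_{\lambda_i}(g^{-1}y)\,g$ is an $R$-linear form on $P$ which vanishes on $(O_K^\times)^\chi$. For $1\leq j\leq m+1$ we lift $\nu_i(y_j)$ to
\[
M_{ij}=\sum_{l=0}^{p^n-1}\ord_{\lambda_i}(\sigma^{-l}y_j)(1+X)^l\in\Lambda .
\]
Let $\psi:G\to\FF_p$ be the homomorphism with $\psi(\sigma)=1$. Expanding and using~\eqref{eq:basis}, we find $B_{ij}\in\Lambda$ with
\begin{equation}
\label{eq:matrix}
M_{ij}=d_i\delta_{ij}+XB_{ij},\qquad
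B_{ij}(0)\equiv-\ord_{\lambda_i}\Bigl(\sum_{g\in G}\psi(g)\,gy_j\Bigr)\pmod p .
\end{equation}

\begin{prop}
\label{prop:system}
There is $u\in\Lambda^{m+1}$ with $Mu\equiv0\pmod{\omega_n}$ and $u_{m+1}(0)=b$.
\end{prop}

\begin{proof}
Let $\varepsilon_K$ be the Stark element of order $r$ for $(K,S\cup\{\qq\})$. Then $\varepsilon_K^\chi\in\QQ_p\otimes\wedge^r(O_K^\times)^\chi$. We contract it as in~\cite[\S6]{ru96}. With $(y_j^*)$ the basis dual to $(y_j)$, put
\[
u_j=(y_j^*\wedge y_{m+2}^*\wedge\dots\wedge y_{m+r}^*)(\varepsilon_K^\chi).
\]
This lies in $R$ by~\eqref{eq:int}, and is zero for $j>m+1$. Since $\nu_i=\sum_j\nu_i(y_j)y_j^*$ vanishes on $(O_K^\times)^\chi$, we get $\sum_{j\leq m+1}M_{ij}u_j=0$ in $R$.

For an infinite place $v$, the projection $\RR[G\times\Delta]\to\RR[\Delta]$ carries $\ell_v(z)$ to $\ell_v(Nz)$, computed in $L$. It carries the element $\theta$ of $(K,S\cup\{\qq\})$ to $1-\Fr_\qq^{-1}$ times that of $(L,S)$. So~\eqref{eq:def} gives the norm relation
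\[
(\wedge^rN)(\varepsilon_K^\chi)=(1-\chi(\qq)^{-1})\,\varepsilon_L^\chi .
\]
The augmentation of $y_j^*(y)$ is the $x_j$-coordinate of $Ny$, so the augmentation of $u_{m+1}$ is $(1-\chi(\qq)^{-1})b$. Divide $u_1,\dots,u_{m+1}$ by the unit $1-\chi(\qq)^{-1}$ and lift them to $\Lambda$.
\end{proof}

\section{Choosing the auxiliary prime}
\label{sec:prime}

In this section we assume $L\not\subset k(\mu_p)$ and prove the following result, in which Stark elements play no part.

\begin{thm}
\label{thm:prime}
For every $n\geq1$ there is an auxiliary extension of level $n$ for which $B_{ij}\in\Lambda^\times$ if and only if $j=i+1$.
\end{thm}

The proof is a reciprocity law of R\'edei type for a triple Massey product. See~\cite{sharifi} for the link between Massey products and class groups of cyclic extensions, and~\cite[\S4]{xu} for the Iwasawa-theoretic counterpart of this section.

We use two facts of class field theory. First, a class in $H^2(k,\mu_p)$ is determined by its local invariants, and these sum to zero~\cite[(8.1.17)]{nsw}. The real places contribute nothing, as $p$ is odd. Second, over a non-archimedean local field of characteristic zero, the Kummer class of an element $z$ and an unramified $\FF_p$-valued character $a$ satisfy
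\begin{equation}
\label{eq:local}
\inv(z\cup a)=\pm\tfrac1p\ord(z)\,a(\Fr);
\end{equation}
see~\cite[XIV, \S\S1--2]{serre}. Since $p\nmid[L:k]$, the vanishing of a local invariant may be tested over a completion of $L$.

\subsection{Choosing the Frobenius element}
Let $V=\mu_p\otimes\chi^{-1}$ and $W=\FF_p\otimes\chi$, so that $V\otimes W=\mu_p$. By Kummer theory $H^1(k,V)=(L^\times/L^{\times p})^\chi$, which contains $U/pU$. Thus $x_1,\dots,x_{m+1}$ give linearly independent classes in $H^1(k,V)$. We choose cocycles for them and denote these by $x_j$ as well.

Likewise $H^1(k,W)=\Hom_\Delta(G_L^{\mathrm{ab}},W)$. Through the Artin map, the $m$ coordinates on $A_L^\chi/pA_L^\chi$ give linearly independent classes $a_1,\dots,a_m\in H^1(k,W)$. Over $L$ they are everywhere unramified, and
\begin{equation}
\label{eq:dual}
a_i(\Fr_{\lambda_l})=\delta_{il}.
\end{equation}

Let $\Omega$ be the field generated over $k$ by all $p$-power roots of all elements of $k^\times$. It is abelian over $k(\mu_{p^\infty})$ and pro-$p$ over $k(\mu_p)$. As $\chi$ has order prime to $p$ and is non-trivial on $G_{k(\mu_p)}$, there is $\tau\in G_\Omega$ with $\chi(\tau)\neq1$. Then $\tau-1$ is invertible on $W$, so we may represent the $a_i$ by cocycles with $a_i(\tau)=0$.

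All valuations of $x_j$ are divisible by $p$. By~\eqref{eq:local}, every local invariant of $x_j\cup a_i$ vanishes. Hence there are continuous cochains $c_{ij}:G_k\to\mu_p$ with $dc_{ij}=x_j\cup a_i$, that is,
\begin{equation}
\label{eq:cochain}
c_{ij}(gh)=c_{ij}(g)+g\,c_{ij}(h)-x_j(g)\otimes g\,a_i(h).
\end{equation}

\begin{lemma}
\label{lem:frob}
There is $\gamma\in G_\Omega$ such that $\chi(\gamma)\neq1$, all $a_i(\gamma)$ vanish, and $c_{ij}(\gamma)\neq0$ if and only if $j=i+1$.
\end{lemma}

\begin{proof}
Let $H=G_{L(\mu_{p^\infty})}$. The abelian group $G_k/H$ acts on $V$ and on $W$ by non-trivial characters, so $H^1(G_k/H,V)=H^1(G_k/H,W)=0$. Thus the $x_j$ restrict to linearly independent homomorphisms $H\to\FF_p$ (after a choice of generator of $\mu_p$), and so do the $a_i$. Complex conjugation acts by $-1$ on the former and by $+1$ on the latter. So all $2m+1$ are independent, and together they map $H$ onto $\FF_p^{2m+1}$.

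Let $g,h\in H$ and $\kappa=g^{-1}h^{-1}gh$. Then $\kappa\in G_\Omega$, $\chi(\kappa)=1$ and $a_i(\kappa)=0$. By~\eqref{eq:cochain}, for every $f\in G_{k(\mu_p)}$,
\[
a_i(f\kappa)=a_i(f),\qquad c_{ij}(f\kappa)=c_{ij}(f)+c_{ij}(\kappa).
\]
Taking $f=hg$ we obtain
\[
c_{ij}(\kappa)=c_{ij}(gh)-c_{ij}(hg)=x_j(h)\otimes a_i(g)-x_j(g)\otimes a_i(h).
\]
Given $(i,j)$, choose $g$ on which $x_j$ is the only non-zero one of our $2m+1$ homomorphisms, and $h$ on which $a_i$ is the only one. Right multiplication by $\kappa$ then shifts the value of $c_{ij}$ by a generator of $\mu_p$ and leaves the other $c_{i'j'}$ unchanged. Starting from $\tau$, we can thus give the $c_{ij}$ any values we like.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:prime}}
Choose a finite Galois extension $k'/k$ containing $L(\mu_p)$ such that all $x_j$, $a_i$ and $c_{ij}$ factor through $\Gal(k'/k)$. Let $Z$ be a finite set of places containing $S\cup T\cup\Sigma$, the primes above $p$ and the primes ramified in $k'$, and so large that $\Pic(O_{k,Z})=0$. By Chebotarev's theorem there is a prime $\qq\notin Z$ whose Frobenius agrees with $\gamma$ on
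\[
k'\bigl(\mu_{p^n},(O_{k,Z}^\times)^{1/p^n}\bigr).
\]
Then $\chi(\qq)\neq1$. Since $\gamma\in G_\Omega$, we have $\mathbf N\qq\equiv1\pmod{p^n}$, and every $Z$-unit of $k$ is a $p^n$-th power modulo $\qq$.

The maximal abelian extension of $k$ of conductor dividing $\qq$ in which $Z$ splits completely is totally ramified at $\qq$, with group $(O_k/\qq)^\times/\operatorname{im}(O_{k,Z}^\times)$. This group is cyclic of order divisible by $p^n$. Let $F$ be the subextension of degree $p^n$. It is auxiliary, and we regard $\psi$ as a character of $G_k$.

Fix $i$ and $j$. Let $G_k$ act on $V'=V\oplus V$ by $g(z,z')=(gz,\,gz'+\psi(g)gz)$. Over $F$ this is the direct sum, and $H^1(F,V)=(K^\times/K^{\times p})^\chi$. Consider the corestriction to $k$ of $(y_j,0)\in H^1(F,V')$. Its first projection is $Ny_j=x_j$, so it is represented by a cocycle of the form $(x_j,x')$. The cocycle condition says that $dx'=-\psi\cup x_j$. Its restriction to $F$ is $\sum_{g\in G}g(y_j,0)$, so $x'|_{G_F}$ represents
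\[
y'=\sum_{g\in G}\psi(g)\,gy_j\in P/pP .
\]
Both $x'\cup a_i$ and $\psi\cup c_{ij}$ have coboundary $-\psi\cup x_j\cup a_i$. Therefore
\[
\eta=x'\cup a_i-\psi\cup c_{ij}
\]
is a $2$-cocycle with values in $\mu_p$. We compute its invariants at the finite places $v$.

\begin{itemize}
\item Let $v\notin Z\cup\{\qq\}$. The inertia group at $v$ lies in $G_F$ and acts trivially on $V'$, and $(x_j,x')$ vanishes on it because $x_j$ and $y'$ are $\Sigma$-units. The cochains $\psi$, $a_i$, $c_{ij}$ are also unramified at $v$. So $\eta|_{G_v}$ is inflated from $\widehat\ZZ$, and $\inv_v\eta=0$.

\item Let $v\in Z$. Then $G_v\subset G_F$, so the class of $\eta|_{G_v}$ is $y'\cup a_i$. By~\eqref{eq:local} and~\eqref{eq:dual} its invariant is zero unless $v=\lambda_i$. At $\lambda_i$ it is $\pm\frac1p\ord_{\lambda_i}(y')$, which is $\mp\frac1pB_{ij}(0)$ by~\eqref{eq:matrix}.

\item Let $v=\qq$. The image of $G_\qq$ in $\Gal(k'/k)$ is generated by $\gamma$, which fixes $\mu_p$ and satisfies $a_i(\gamma)=0$. So on $G_\qq$ the cocycle $a_i$ vanishes, $c_{ij}$ is an unramified character, and $\eta=-\psi\cup c_{ij}$. Identify $\mu_p$ with $\FF_p$ over $k_\qq$. The tamely ramified character $\psi$ is then the Kummer class of an element of valuation prime to $p$. By~\eqref{eq:local}, $\inv_\qq\eta\neq0$ if and only if $c_{ij}(\gamma)\neq0$.
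\end{itemize}

The invariants sum to zero. Hence $B_{ij}(0)\not\equiv0\pmod p$ if and only if $c_{ij}(\gamma)\neq0$, that is, if and only if $j=i+1$. \qed

\section{The order of the class group}
\label{sec:applications}

\subsection{The divisibility}
The next lemma plays the role of~\cite[Lemmas 2.9 and 2.10]{xu}.

\begin{lemma}
\label{lem:cramer}
Let $M=(d_i\delta_{ij}+XB_{ij})$ be any $m\times(m+1)$ matrix over $\Lambda$ in which $B_{ij}$ is a unit if and only if $j=i+1$. Then the maximal minors of $M$ have no common prime factor. Moreover, if $u\in\Lambda^{m+1}$ and $Mu=0$, then $d_1\cdots d_m$ divides $u_{m+1}(0)$.
\end{lemma}

\begin{proof}
Let $f_j$ be $(-1)^j$ times the minor that omits column $j$, and let $\pi$ be a prime element of $\Lambda$. By Weierstrass preparation, $\Lambda/\pi$ is $\FF_p[[X]]$ or an order in a finite extension of $\QQ_p$. In either case it carries a valuation $w\geq0$ which is positive on its maximal ideal, and $w(p)$, $w(X)$ are not both infinite. Since $d_1\mid\dots\mid d_m$, there is $0\leq t\leq m$ such that $w(d_i)<w(X)$ exactly when $i\leq t$.

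In $M\bmod\pi$, divide row $i$ by $d_i$ if $i\leq t$ and by $X$ if $i>t$, and pass to the residue field of $w$. In terms of the standard basis $(\mathbf e_j)$, row $i$ becomes $\mathbf e_i$ for $i\leq t$, and $\alpha_i\mathbf e_i+\beta_i\mathbf e_{i+1}$ with $\beta_i\neq0$ for $i>t$. Omitting column $t+1$ leaves a triangular matrix with non-zero diagonal entries. So $\pi\nmid f_{t+1}$.

Now $f_{m+1}(0)=\pm d_1\cdots d_m\neq0$, so $M$ has rank $m$. By Cramer's rule $u=\alpha\cdot(f_1,\dots,f_{m+1})$ for some $\alpha$ in the fraction field of $\Lambda$. Since $\Lambda$ is factorial and the $f_j$ are coprime, $\alpha\in\Lambda$. Set $X=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{(\textbf A)} when $L\not\subset k(\mu_p)$]
For each $n$, Theorem~\ref{thm:prime} and Proposition~\ref{prop:system} give a matrix $M^{(n)}$ as in Lemma~\ref{lem:cramer} and a vector $u^{(n)}\in\Lambda^{m+1}$ with
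\[
M^{(n)}u^{(n)}\equiv0\pmod{\omega_n},\qquad u^{(n)}_{m+1}(0)=b .
\]
The ring $\Lambda$ is compact, its maximal ideal $\mm$ is open and closed, and $\omega_n\to0$. So a subsequence of $(M^{(n)},u^{(n)})$ converges to a pair $(M,u)$ with $M$ as in Lemma~\ref{lem:cramer}, $Mu=0$ and $u_{m+1}(0)=b$. Hence $d_1\cdots d_m$ divides $b$.
\end{proof}

\begin{rem}
\label{rem:gras}
Although we do not need it, $A_L^\chi$ capitulates in $LF$ for all large $n$ in this subsequence. Indeed, the coprime minors of $M$ generate an ideal containing some $\mm^e$. By Nakayama's lemma so do those of $M^{(n)}$, once $M^{(n)}\equiv M\pmod{\mm^{e+1}}$. These minors annihilate the cokernel of $(\nu_i):P\to R^m$, which is the submodule of $A_K^\chi$ generated by the primes above $\Sigma$. For $n\geq e$ it is thus annihilated by $N=\omega_n/X\in\mm^n$. This argument does not use Stark elements. For $k=\QQ$ it proves the $\chi$-part of~\cite[Conjecture 1.2]{gras}, for the characters of Section~\ref{sec:prime}.
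\end{rem}

\subsection{The case $L\subset k(\mu_p)$}
\label{subsec:exceptional}
Here every prime $\qq\nmid p$ that ramifies in an abelian $p$-extension of $k$ splits completely in $L$. The factor $1-\chi(\qq)^{-1}$ in the norm relation is then zero, and the relation says nothing about $\varepsilon_L^\chi$. We enlarge $S$ instead, following~\cite[\S5]{ru96}.

\begin{proof}[Proof of Theorem~\textup{(\textbf A)} when $L\subset k(\mu_p)$]
Let $\varepsilon'$ be the Stark element of order $m+r$ for $(L,S\cup\Sigma)$, relative to $\lambda_1,\dots,\lambda_m$ and the infinite places. By~\eqref{eq:int}, $e_\chi\varepsilon'=b'\,x_1\wedge\dots\wedge x_{m+r}$ with $b'\in\ZZ_p$. Adding $\lambda_i$ to $S$ multiplies the leading coefficient of the $L$-function by $\log\mathbf N\lambda_i$, while
\[
\chi(\ell_{\lambda_i}(x_j))=|\Delta|\,d_i\delta_{ij}\log\mathbf N\lambda_i .
\]
Comparing~\eqref{eq:def} for $\varepsilon'$ and for $\varepsilon_L$ gives $b=|\Delta|^m d_1\cdots d_m\,b'$.
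\end{proof}

This computation is valid for every $\chi$, but it shows that the integrality of $b'$ is a restatement of Theorem~(\textbf A). For that reason we appeal to it only in the case where the norm relation is vacuous.

\subsection{The equality}
The passage from Theorem~(\textbf A) to Theorem~(\textbf B) is the usual one, as in~\cite[\S5]{ru92} and~\cite{kb}. For $x,y\in\CC^\times$, the notation $x\sim y$ means $x/y\in\ZZ_p^\times$.

\begin{proof}[Proof of Theorem~\textup{(\textbf B)}]
Let $\xi$ be a non-trivial character of $\Delta$. It is a power of $\chi$, so it takes values in $\ZZ_p^\times$. Choose a basis $z_1,\dots,z_r$ of $(O_L^\times)^\xi$, let $v_1,\dots,v_r$ be the infinite places, and put
\[
\mathcal R_\xi=\det\bigl(\xi(\ell_{v_i}(z_j))\bigr),\qquad
\rho(\xi)=\frac{\lim_{s\to0}s^{-r}L(s,\xi^{-1})}{\mathcal R_\xi\,|A_L^\xi|},
\]
where $L(s,\xi^{-1})$ is the primitive $L$-function. Since $p\nmid|\Delta|$, replacing $L$ by a subfield through which $\xi$ factors does not change $\rho(\xi)$ up to $\sim$.

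By the hypotheses on $S$ and $T$, the Euler factors that distinguish $L_{S,T}(s,\chi^{-1})$ from $L(s,\chi^{-1})$ are $p$-adic units at $s=0$. So~\eqref{eq:def} gives $\rho(\chi)\sim b/|A_L^\chi|$. Theorem~(\textbf A) says that $\rho(\chi)\in\ZZ_p$, and we must show that $\rho(\chi)\sim1$.

Every $\xi\neq1$ admits sets satisfying the same hypotheses for the field $L_\xi$ that it cuts out. For $S$ take the infinite places, the primes ramified in $L_\xi$ and one prime inert in $L_\xi$. For $T$ take one further prime $\mathfrak t\nmid2p$ whose Frobenius in $L_\xi(\mu_p)$ is complex conjugation, so that $1-\xi(\mathfrak t)^{-1}\mathbf N\mathfrak t\equiv2\pmod p$. Thus Theorem~(\textbf A) for $\xi$ gives $\rho(\xi)\in\ZZ_p$.

Let $k\subset L'\subset L$ and $\Delta'=\Gal(L'/k)$. In the following products $\xi$ runs over the non-trivial characters of $\Delta'$. The class number formulas for $L'$ and $k$ give
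\[
\prod_\xi\lim_{s\to0}s^{-r}L(s,\xi^{-1})=\frac{h_{L'}\,\mathrm{Reg}_{L'}}{h_k\,\mathrm{Reg}_k},
\]
and $h_{L'}/h_k\sim\prod_\xi|A_L^\xi|$. Up to sign, $\mathrm{Reg}_{L'}$ is the determinant of the map $(\ell_{v_i})_i$ with respect to $\ZZ$-bases of $O_{L'}^\times/\{\pm1\}$ and of the degree zero part of $\ZZ[\Delta']^r$. Passing to $\ZZ_p$-bases of eigenvectors for $\Delta'$ changes this determinant by a $p$-adic unit and makes the matrix block diagonal. This gives $\mathrm{Reg}_{L'}\sim\mathrm{Reg}_k\prod_\xi\mathcal R_\xi$, and hence
\begin{equation}
\label{eq:product}
\prod_\xi\rho(\xi)\sim1 .
\end{equation}

Take $L'=L\cap k(\mu_p)$ if $L\not\subset k(\mu_p)$, and $L'=k$ otherwise. Dividing~\eqref{eq:product} for $L$ by~\eqref{eq:product} for $L'$, we see that the product of the $\rho(\xi)$ with $L_\xi\not\subset L'$ is a $p$-adic unit. Each factor lies in $\ZZ_p$, so each is a unit, and $\rho(\chi)$ is one of them. When $L\not\subset k(\mu_p)$, none of these $L_\xi$ lies in $k(\mu_p)$, so only Stark elements of order $r$ have been used.
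\end{proof}

\begin{thebibliography}{99}

\bibitem{bss2}
David Burns, Ryotaro Sakamoto and Takamichi Sano.
\newblock On the theory of higher rank Euler, Kolyvagin and Stark systems, II.
\newblock arXiv:1805.08448.

\bibitem{bss3}
David Burns, Ryotaro Sakamoto and Takamichi Sano.
\newblock On the theory of higher rank Euler, Kolyvagin and Stark systems, III: applications.
\newblock arXiv:1902.07002.

\bibitem{kb}
K\^az{\i}m B\"uy\"ukboduk.
\newblock Kolyvagin systems of Stark units.
\newblock {\em J. Reine Angew. Math.}, 631:85--107, 2009.

\bibitem{fw}
Yangyu Fan and Xin Wan.
\newblock Preprint on the main conjecture for $p$-ordinary elliptic curves without a big image hypothesis, 2026.
\newblock Cited as [FW26] in~\cite{xu}.

\bibitem{gras}
Georges Gras.
\newblock The Chevalley--Herbrand formula and the real abelian Main Conjecture.
\newblock arXiv:2207.13911.

\bibitem{mr02}
Barry Mazur and Karl Rubin.
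\newblock Kolyvagin systems.
\newblock {\em Mem. Amer. Math. Soc.}, 168(799), 2004.

\bibitem{nsw}
J\"urgen Neukirch, Alexander Schmidt and Kay Wingberg.
\newblock {\em Cohomology of number fields}.
\newblock Springer, second edition, 2008.

\bibitem{openai}
OpenAI.
\newblock Manuscript on the Birch--Swinnerton-Dyer formula in Selmer corank at most one, October 2026.
\newblock Cited as [Ope26] in~\cite{xu}.

\bibitem{ru92}
Karl Rubin.
\newblock Stark units and Kolyvagin's ``Euler systems''.
\newblock {\em J. Reine Angew. Math.}, 425:141--154, 1992.

\bibitem{ru96}
Karl Rubin.
\newblock A Stark conjecture ``over $\mathbf Z$'' for abelian $L$-functions with multiple zeros.
\newblock {\em Ann. Inst. Fourier (Grenoble)}, 46(1):33--62, 1996.

\bibitem{r00}
Karl Rubin.
\newblock {\em Euler systems}, volume 147 of {\em Annals of Mathematics Studies}.
\newblock Princeton University Press, 2000.

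\bibitem{serre}
Jean-Pierre Serre.
\newblock {\em Local fields}, volume 67 of {\em Graduate Texts in Mathematics}.
\newblock Springer, 1979.

\bibitem{sharifi}
Romyar Sharifi.
\newblock Massey products and ideal class groups.
\newblock {\em J. Reine Angew. Math.}, 603:1--33, 2007.

\bibitem{tw}
Richard Taylor and Andrew Wiles.
\newblock Ring-theoretic properties of certain Hecke algebras.
\newblock {\em Ann. of Math. (2)}, 141(3):553--572, 1995.

\bibitem{xu}
Ruichen Xu.
\newblock Higher-rank Euler system arguments without big-image hypotheses.
\newblock arXiv:2612.43967.

\end{thebibliography}
\end{document}
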